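\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\kapbar}{\bar{\kappa}}
\newcommand{\half}{\tfrac12}
\newcommand{\ve}{\varepsilon}

\title{Universal torsors and $R$-equivalence\\ on Ch\^atelet varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

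\begin{abstract}
A generalized Ch\^atelet surface is a smooth projective model of the
surface $y^2-az^2=P(x)$. By a theorem of Colliot-Th\'el\`ene, Sansuc and
Swinnerton-Dyer, if $\deg P=4$, then its universal torsors with a rational
point are rational, and $R$-equivalence on it coincides with rational
equivalence. Let $k$ be a finitely generated field of characteristic $0$
that is not a number field. We show that over $k$ the first assertion fails
in every even degree $\ge 6$, and that the second one fails in degree $16$.
We also construct a geometrically rational threefold $y^2-az^2=P(x_1,x_2)$
over $k$ with infinitely many $R$-equivalence classes.

\medskip\noindent
2020 Mathematics Subject Classification: 14G05, 14E08, 14J26.

\noindent
Keywords and Phrases: Ch\^atelet surface, universal torsor,
$R$-equivalence, retract rationality.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

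Throughout, $k$ denotes a field of characteristic $0$, with algebraic closure
$\kbar$. Let $a\in k^\times$, and let $P\in k[x]$ be a monic separable
polynomial of even degree $2n$. The \emph{generalized Ch\^atelet surface}
$X(a,P)$ is the smooth projective conic bundle $\pi\colon X\to\PP^1_k$
obtained by gluing the families of conics
\[
y^2-az^2=P(x)w^2\qquad\text{and}\qquad y'^2-az'^2=x'^{2n}P(1/x')w^2
\]
by $x'=1/x$, $y'=y/x^n$, $z'=z/x^n$. It is rational over $k(\sqrt a)$, and
it has the $k$-point $O=(1:0:1)$ over $x=\infty$. For a projective
$k$-variety $X$, Manin's \emph{$R$-equivalence} on $X(k)$ is the equivalence
relation generated by the pairs $f(0),f(\infty)$, where
$f\colon\PP^1_k\to X$ is a morphism. It implies rational equivalence, so
there is a map $X(k)/R\to\CH_0(X)$.

Colliot-Th\'el\`ene and Sansuc introduced universal torsors in order to
parametrize the rational points of geometrically rational varieties. They
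asked whether a universal torsor over a geometrically rational surface is
(stably) $k$-rational as soon as it has a $k$-point; see
\cite[\S\,2.8]{CTS87} and \cite[Probl\`eme 5.2]{CT23}. The basic positive
result is the following theorem of Colliot-Th\'el\`ene, Sansuc and
Swinnerton-Dyer.

\begin{theorem}[\cite{CTSSD}, see also {\cite[\S\,2.8]{CTS87}}]
\label{thm:CTSSD}
Let $X=X(a,P)$ with $\deg P=4$. Then every universal torsor over $X$ with a
$k$-point is $k$-rational, and the map $X(k)/R\to\CH_0(X)$ is injective.
If $k$ is finitely generated, then $X(k)/R$ is finite.
\end{theorem}

Recently Tschinkel and Zhang \cite{TZ} answered the question positively for
quartic del Pezzo surfaces, while Scavia, Tschinkel and Zhang \cite{STZ}
showed that in general the answer is negative. Over any finitely generated
field of characteristic $0$ they constructed conic bundles whose universal
torsors have nonconstant unramified cohomology in degree $3$
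\cite[Theorem 1.1]{STZ}. They also constructed a conic bundle surface over
$\Q(s,t)$ with infinitely many $R$-equivalence classes, and a sequence of such
surfaces over $\Q(t)$ for which the number of classes is unbounded
\cite[Theorems 1.2 and 1.3]{STZ}.

Neither of these two methods applies to the surfaces $X(a,P)$. By a theorem
of Cao \cite[Th\'eor\`eme 5.1]{Cao}, the unramified cohomology of their
universal torsors in degree $3$ is constant for every $P$. The criterion
\cite[Proposition 3.1]{STZ} requires degenerate fibres with two independent
residues, whereas for $X(a,P)$ every residue is the class of $a$.

We prove that nevertheless Theorem \ref{thm:CTSSD} extends neither to
polynomials of higher degree (Theorems \ref{thm:torsor} and \ref{thm:R}) nor
to polynomials in two variables (Theorem \ref{thm:threefold}).

\begin{theorem}\label{thm:torsor}
Let $k$ be a finitely generated field of characteristic $0$ that is not a
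number field. For every $n\ge 3$ there is a surface $X(a,P)$ over $k$ with
$\deg P=2n$ such that the universal torsor trivial over $O$ is not retract
rational. In particular, this torsor has a $k$-point and is not stably
$k$-rational. For $k=\Q(t)$ and $n=3$ one can take
\[
y^2-7z^2=(x^2-t)(x^2-16t)(x^2+7t).
\]
\end{theorem}

\begin{theorem}\label{thm:R}
Let $k$ be as in Theorem \ref{thm:torsor}. There is a surface $X(a,P)$ over
$k$ with $\deg P=16$ having two $k$-points that are rationally equivalent but
not $R$-equivalent.
\end{theorem}

\begin{theorem}\label{thm:threefold}
Let $k$ be as in Theorem \ref{thm:torsor}. There is a smooth projective
geometrically rational threefold $Y$ over $k$, birational to a hypersurface
$y^2-az^2=P(x_1,x_2)$, such that the map $Y(k)/R\to\CH_0(Y)$ has an infinite
fibre. For $k=\Q(t)$ one can take
\[
y^2+z^2=t^2-(x_2^2-x_1^3+2)^2.
\]
\end{theorem}

Rationally connected varieties over $\Q(t)$ with infinitely many
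$R$-equivalence classes were found by Koll\'ar \cite[\S\,5]{Ko}; they are
quartic hypersurfaces. The point of Theorem \ref{thm:threefold}, whose proof
adapts his idea, is that $Y$ is geometrically rational.

The proofs of Theorems \ref{thm:torsor} and \ref{thm:R} also work over the
fields $\C(s,t)$ and $\C((s))((t))$, which have cohomological dimension $2$.
Our methods give nothing over number fields, and we do not know whether the
threefold in Theorem \ref{thm:threefold} can be replaced by a surface when
$k=\Q(t)$.

\medskip
Section \ref{sec:1} contains the equations of universal torsors and the facts
about Gauss valuations that we need. In Section \ref{sec:2} we construct a
family of torsors that are not retract rational. In Section \ref{sec:3} we
construct the surfaces of degree $16$, and in Section \ref{sec:4} the
threefolds. These three sections deal with valued fields; in Section
\ref{sec:5} we choose the valuations and deduce Theorems \ref{thm:torsor},
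\ref{thm:R} and \ref{thm:threefold}.

\section{Preliminaries on universal torsors and on Gauss valuations}
\label{sec:1}

For universal torsors we refer to \cite{CTS87}, and for valuations of
arbitrary rank to \cite{EP}.

\begin{subsec}\label{subsec:W}
Let $X=X(a,P)$. Choose roots $\theta_1,\dots,\theta_m$ of the irreducible
factors of $P$, one for each factor, and set $E_i=k(\theta_i)$. Let
$W=W(a,P)$ be the subvariety of
$\A^2_k\times\prod_i R_{E_i(\sqrt a)/k}\A^1$, with coordinates
$(p,q,Z_1,\dots,Z_m)$, defined by the equations
\begin{equation}\label{eq:W}
N_{E_i(\sqrt a)/E_i}(Z_i)=p-\theta_iq\qquad(i=1,\dots,m)
\end{equation}
and by the condition that all $Z_i$ be invertible. It is a torsor under a
torus over an open subset of $\A^2_k$, so it is smooth and geometrically
integral.
\end{subsec}

\begin{proposition}[{\cite[\S\,2.6]{CTS87}, in the form of
\cite[Lemma 2.1]{STZ}}]\label{prop:W}
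Assume that $P(0)\ne0$ and that $a$ is not a square in any $E_i$. Then the
universal torsor over $X$ trivial over $O$ is $k$-birational to
$W\times\A^2_k$.
\end{proposition}

\begin{definition}[\cite{Sa}]
An integral $k$-variety $V$ is \emph{retract rational} if the identity map of
some dense open subset $U\subset V$ factors through an open subset of an
affine space $\A^N_k$.
\end{definition}

This property depends only on the stable birational class of $V$. For $U$ as
in the definition, any field $F\supset k$ and any $u_0,u_1\in U(F)$, there is
a rational map $\PP^1_F\dashrightarrow U_F$ that is defined at $0$ and
$\infty$ and sends them to $u_0$ and $u_1$. Indeed, it suffices to join the
images of the two points in $\A^N_F$ by a line.

\begin{subsec}\label{subsec:arcs}
Let $v$ be a valuation of a field $F$ of characteristic $0$, with value group
$\Gamma$ and residue field $\kappa$. The \emph{reduction} of a point of
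$\PP^m(F)$ is the point of $\PP^m(\kappa)$ obtained by scaling the
coordinates so that their least value is $0$ and taking residues.

We extend $v$ to $F((\ve))$ by sending a series with leading term $c\ve^j$ to
$(j,v(c))$ in the lexicographically ordered group $\Z\times\Gamma$. The
residue field is still $\kappa$, and a point of $\PP^m(F[[\ve]])$ has the same
reduction as its specialization at $\ve=0$.

Let $V$ be a smooth integral $F$-variety and $U\subset V$ a dense open subset.
Then any point of $V(F)$ is the specialization of a point of $V(F[[\ve]])$
lying in $U(F((\ve)))$. To see this, take a general line in formal
coordinates at the point.
\end{subsec}

\begin{subsec}\label{subsec:Gauss}
Now let $v$ be a valuation of $k$, with value group $\Gamma$ and residue
field $\kappa$. We fix an extension of $v$ to $\kbar$. Its value group is
$\Gamma_\Q=\Gamma\otimes\Q$, and its residue field is an algebraic closure
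$\kapbar$ of $\kappa$. The value group $\Gamma_E$ of a finite extension $E/k$
satisfies $[\Gamma_E:\Gamma]\le[E:k]$. In particular, if $\theta^d\in k$ and
$v(\theta)$ has order $d$ modulo $\Gamma$, then $[k(\theta):k]=d$ and
$\Gamma_{k(\theta)}=\Gamma+\Z v(\theta)$.

For $\gamma\in\Gamma_\Q$, the \emph{Gauss valuation} $v_\gamma$ of $\kbar(T)$
is defined by
\[
v_\gamma\Bigl(\sum_j c_jT^j\Bigr)=\min_j\,\bigl(v(c_j)+j\gamma\bigr).
\]
Its residue field is the rational function field $\kapbar(\tau)$, where
$\tau$ is the residue of $T/r$ for some $r\in\kbar$ with $v(r)=\gamma$. The
value groups of $k(T)$ and $E(T)$ are
\[
\Gamma_\gamma=\Gamma+\Z\gamma\qquad\text{and}\qquad
\Gamma_{E,\gamma}=\Gamma_E+\Z\gamma .
\]
We shall use repeatedly that \emph{the finite group $\Gamma_\gamma/\Gamma$ is
cyclic}, and so has at most one element of order $2$.

For nonzero $f,g\in\kbar(T)$ we write $f\sim_\gamma g$ if
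$v_\gamma(f-g)>v_\gamma(f)$. The reduction of
$\phi\in\PP^m(\kbar(T))$ with respect to $v_\gamma$ is denoted by
$\phi_\gamma$. We say that it is \emph{constant} if it lies in
$\PP^m(\kapbar)$.
\end{subsec}

The next three lemmas are variants of steps in the proof of
\cite[Proposition 3.1]{STZ}, where the cyclicity of $\Gamma_\gamma/\Gamma$ is
also used. We prove them in the form that we need.

\begin{lemma}\label{lem:constant}
Let $\phi\colon\PP^1_{\kbar}\to\PP^m_{\kbar}$ be a morphism such that
$\phi_\gamma$ is constant for every $\gamma\in\Gamma_\Q$. Then all the points
$\phi_\gamma$ coincide, and they are equal to the reductions of $\phi(0)$ and
of $\phi(\infty)$.
\end{lemma}

\begin{proof}
Represent $\phi$ by a vector $\sum_{j=0}^d\mathbf c_jT^j$ of polynomials
without common factor, where $\mathbf c_j\in\kbar^{m+1}$ and
$\mathbf c_0,\mathbf c_d\neq0$. Then $\phi(0)=[\mathbf c_0]$ and
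$\phi(\infty)=[\mathbf c_d]$. For $\mathbf c_j\ne0$ let $v(\mathbf c_j)$ be
the least value of its coordinates, and set
$\ell_j(\gamma)=v(\mathbf c_j)+j\gamma$. Call $j$ \emph{dominant at $\gamma$}
if it minimizes $\ell_j(\gamma)$. The point $\phi_\gamma$ is represented by a
sum $\sum\bar{\mathbf c}_j\tau^j$ over the dominant indices, where the nonzero
vector $\bar{\mathbf c}_j$ represents the reduction of $[\mathbf c_j]$. Since
$\phi_\gamma$ is constant, it equals the reduction of $[\mathbf c_j]$ for each
dominant $j$.

Choose a finite sequence $\gamma_1<\dots<\gamma_r$ containing a given
$\gamma$ and all the points at which two of the functions $\ell_j$ agree.
Then $d$ is dominant at $\gamma_1$, and $0$ is dominant at $\gamma_r$. An index
dominant at $\half(\gamma_i+\gamma_{i+1})$ is dominant both at $\gamma_i$ and
at $\gamma_{i+1}$. The lemma follows.
\end{proof}

Fix $a\in k^\times$. For a finite extension $E/k$ we denote by $N_E$ the group
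of nonzero elements of the form $A^2-aB^2$ with $A,B\in E(T)$.

\begin{lemma}\label{lem:norm}
Let $f\in N_E$, and assume that $\half v(a)\notin\Gamma_{E,\gamma}$. Then
$f\sim_\gamma\mu H^2$ for some $\mu\in\{1,-a\}$ and $H\in E(T)$.
\end{lemma}

\begin{proof}
The two terms of $f=A^2-aB^2$ have different values.
\end{proof}

\begin{definition}
A pair $(a,s)$ of elements of $k^\times$ is \emph{admissible} for $v$ if the
characteristic of $\kappa$ is not $2$, $3$ or $5$, the values $v(a)$ and
$v(s)$ are positive, and their classes in $\Gamma/2\Gamma$ are linearly
independent over $\Z/2\Z$.
\end{definition}

For an admissible pair, $\half v(a)$ and $\half v(s)$ generate a subgroup
$\Z/2\Z\times\Z/2\Z$ of $\Gamma_\Q/\Gamma$. Hence no $\Gamma_\gamma$ contains
both of them. We fix a square root $\sqrt s\in\kbar$.

\begin{lemma}\label{lem:four}
Let $(a,s)$ be admissible, and let $E/k$ be a finite extension. Let
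$\eta_1,\dots,\eta_4\in E$ be such that the $\eta_i/\sqrt s$ are units with
residues $1,-1,4,-4$. Let $p,q\in k(T)$ satisfy
$p-\eta_iq\in E^\times N_E$ for all $i$, and set $\phi=(p:\sqrt s\,q)$.
If $\phi_\gamma$ is not constant, then
\[
\half v(s)\in\Gamma_\gamma\qquad\text{and}\qquad
\half v(a)\in\Gamma_{E,\gamma}.
\]
\end{lemma}

\begin{proof}
The function $p/(\sqrt s\,q)$ is a unit for $v_\gamma$ with a nonconstant
residue $\psi\in\kapbar(\tau)$. Hence $\half v(s)=v_\gamma(p/q)$ lies in
$\Gamma_\gamma$. The element
\[
f=(sq^2)^{-2}\prod_{i=1}^4(p-\eta_iq)\in E^\times N_E
\]
is a unit with residue $(\psi^2-1)(\psi^2-16)$. Suppose that
$\half v(a)\notin\Gamma_{E,\gamma}$. By Lemma \ref{lem:norm} we have
$f\sim_\gamma H^2$ for some $H\in\kbar(T)$, so this residue is a square in
$\kapbar(\tau)$. We obtain a nonconstant rational map from $\PP^1_{\kapbar}$
to the curve $y^2=(x^2-1)(x^2-16)$. This is impossible, because the curve has
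genus $1$ in characteristic different from $2$, $3$ and $5$.
\end{proof}

\section{A family of torsors that are not retract rational}
\label{sec:2}

We show that on one part of a certain universal torsor the value of a
coordinate, taken modulo $2\Gamma+\Z v(a)$, is preserved by rational curves.

\begin{subsec}\label{subsec:family}
Let $(a,s)$ be an admissible pair for a valuation $v$ of $k$, and let
$n\ge3$. Set
\[
b_1=s,\quad b_2=16s,\quad b_3=-as,\quad b_i=(i+1)^2s\quad(4\le i\le n),
\]
and $P=\prod_{i=1}^n(x^2-b_i)$. This polynomial is separable. We use the
notation of Subsection \ref{subsec:W}, with $\theta_i^2=b_i$,
$\theta_1=\sqrt s$ and $\theta_2=4\sqrt s$. Then $E_i=E_1$ for $i\ne3$, and
\begin{equation}\label{eq:groups}
\Gamma_{E_1}=\Gamma+\Z\cdot\half v(s),\qquad
\Gamma_{E_3}=\Gamma+\Z\cdot\half v(as).
\end{equation}
Neither group contains $\half v(a)$. Thus $a$ is not a square in any $E_i$,
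and Proposition \ref{prop:W} applies.
\end{subsec}

\begin{proposition}\label{prop:torsor}
The universal torsor over $X(a,P)$ trivial over $O$ is not retract rational.
\end{proposition}

We deduce this from the following lemma.

\begin{lemma}\label{lem:invariant}
Let $(p,q,Z_1,\dots,Z_n)$ be a rational map $\PP^1_k\dashrightarrow W$ defined
at $0$ and $\infty$, and assume that $v(\sqrt s\,q(0))>v(p(0))$. Then $p(0)$
and $p(\infty)$ are nonzero, and
\[
v(p(0))-v(p(\infty))\in2\Gamma+\Z v(a).
\]
\end{lemma}

\begin{proof}
The proof has four steps. The first one uses the factors $x^2-b_1$ and
$x^2-b_2$ of $P$, and the second one uses $x^2-b_1$ and $x^2-b_3$.

\medskip\noindent
\emph{Step 1.} We show that $p(0),p(\infty)\ne0$ and that
\begin{equation}\label{eq:close}
p\sim_\gamma p-\theta_iq\qquad
\text{for $i=1,3$ and all $\gamma\in\Gamma_\Q$.}
\end{equation}
Set $\phi=(p:\sqrt s\,q)$. By the equations \eqref{eq:W} for $i=1,2$ and their
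conjugates over $k$, the four functions $p\pm\sqrt s\,q$ and
$p\pm4\sqrt s\,q$ lie in $N_{E_1}$. Suppose that some $\phi_\gamma$ is not
constant. By Lemma \ref{lem:four} we have $\half v(s)\in\Gamma_\gamma$, and
hence $\Gamma_{E_1,\gamma}=\Gamma_\gamma$. The same lemma then gives
$\half v(a)\in\Gamma_\gamma$, which is impossible.

Thus Lemma \ref{lem:constant} applies. By assumption $\phi(0)$ reduces to
$(1:0)$. Therefore $\phi(\infty)$ reduces to $(1:0)$ as well, and
$v_\gamma(\sqrt s\,q)>v_\gamma(p)$ for all $\gamma$. Since
$v(\theta_3)\ge v(\theta_1)=v(\sqrt s)$, we obtain \eqref{eq:close}. The
coordinates $p$ and $q$ have no common zero on $W$, so $p(0),p(\infty)\neq0$.

\medskip\noindent
\emph{Step 2.} We show that if $\half v(a)\notin\Gamma_\gamma$, then
\begin{equation}\label{eq:square}
p\sim_\gamma\lambda h^2\qquad
\text{for some $\lambda\in k^\times$ and $h\in k(T)^\times$.}
\end{equation}
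Suppose that $\half v(a)$ lies in both $\Gamma_{E_1,\gamma}$ and
$\Gamma_{E_3,\gamma}$. By \eqref{eq:groups}, the group $\Gamma_\gamma$ then
contains $\half v(as)$ and $\half v(s)$, and hence $\half v(a)$, contrary to
our assumption. So we can choose $i\in\{1,3\}$ with
$\half v(a)\notin\Gamma_{E_i,\gamma}$.

By \eqref{eq:close} and Lemma \ref{lem:norm} we have $p\sim_\gamma\mu H^2$
with $\mu\in k^\times$ and $H\in E_i(T)$. For $c,d\in k$ we have
$v(c+d\theta_i)=\min(v(c),v(d\theta_i))$, because $v(\theta_i)\notin\Gamma$.
Hence the conjugation $H\mapsto H'$ of $E_i(T)$ over $k(T)$ preserves
$v_\gamma$. It fixes $p$, so $H'^2\sim_\gamma H^2$, that is,
$\pm H'\sim_\gamma H$ for one choice of the sign. Since $2$ is a unit, we get
$H\sim_\gamma\half(H\pm H')$. The last element lies in $k(T)$ or in
$\theta_ik(T)$. This gives \eqref{eq:square} with $\lambda=\mu$ or
$\lambda=\mu b_i$.

\medskip\noindent
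\emph{Step 3.} For $f\in E(T)^\times$ the function
$\delta\mapsto v_\delta(f)$ on $\Gamma_\Q$ is piecewise affine, with finitely
many pieces, integer slopes and constant terms in $\Gamma_E$. Choose
$\gamma_1<\dots<\gamma_r$ dividing $\Gamma_\Q$ into closed intervals
$I_0,\dots,I_r$, numbered from left to right, such that
\[
v_\delta(p)=c_j+m_j\delta\quad\text{for }\delta\in I_j,
\qquad c_j\in\Gamma,\ m_j\in\Z.
\]
Since $p$ is finite and nonzero at $\infty$ and at $0$, we have
$c_0=v(p(\infty))$ and $c_r=v(p(0))$.

We show that every $m_j$ is even. Write $p-\theta_1q=A^2-aB^2$ with
$A,B\in E_1(T)$. By \eqref{eq:close} we have
$v_\delta(p)=v_\delta(A^2-aB^2)$ for all $\delta$, so the claim is clear if
$AB=0$. Otherwise take a subinterval of $I_j$ on which $2v_\delta(A)$ and
$v(a)+2v_\delta(B)$ are affine. These two functions have even slopes. Their
constant terms differ, because $v(a)\notin2\Gamma_{E_1}$. Hence on a smaller
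open interval one of them is strictly less than the other, and so equals
$v_\delta(p)$. Thus $m_j$ is even.

\medskip\noindent
\emph{Step 4.} It remains to show that $c_j-c_{j-1}\in2\Gamma+\Z v(a)$ for
$1\le j\le r$. Set $\gamma=\gamma_j$.

First assume that $\half v(a)\notin\Gamma_\gamma$. The relation
\eqref{eq:square} is a strict inequality between piecewise affine functions,
so it holds for all $\delta$ in an open interval around $\gamma$. There we
have $v_\delta(p)=v(\lambda)+2v_\delta(h)$. Comparing the constant terms on
each side of $\gamma$, we obtain
$c_{j-1}\equiv v(\lambda)\equiv c_j\pmod{2\Gamma}$.

Now assume that $\half v(a)\in\Gamma_\gamma$. The two formulas for
$v_\gamma(p)$ give
\[
\half(c_j-c_{j-1})=\half(m_{j-1}-m_j)\gamma,
\]
and by Step 3 this element lies in $\Gamma_\gamma$. Its class in the cyclic
group $\Gamma_\gamma/\Gamma$ is killed by $2$. Therefore it is either $0$ or
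the class of $\half v(a)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsor}]
By Proposition \ref{prop:W} it suffices to show that $W$ is not retract
rational. Consider the two $k$-points
\[
w_0=(1,0,1,\dots,1),\qquad w_1=(s,0,Z_1,\dots,Z_n)
\]
of $W$, where $Z_i=\sqrt s\in E_i$ for $i\ne3$ and
$Z_3=\sqrt a\,\theta_3/a$. (The norm of $Z_3$ is $-\theta_3^2/a=s$.)

Suppose that $W$ is retract rational, and let $U\subset W$ be as in the
definition. Set $F=k((\ve))$, with the valuation of Subsection
\ref{subsec:arcs} and value group $\Gamma'=\Z\times\Gamma$. The pair $(a,s)$
remains admissible. Choose points $u_0,u_1\in U(F)$ that lie in
$W(k[[\ve]])$ and specialize to $w_0,w_1$. Their coordinates $p$ have values
$0$ and $v(s)$, and their coordinates $q$ are divisible by $\ve$. There is a
rational map $\PP^1_F\dashrightarrow W_F$ sending $0$ to $u_0$ and $\infty$ to
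$u_1$. Lemma \ref{lem:invariant}, applied over $F$, gives
$v(s)\in2\Gamma'+\Z v(a)$. This contradicts admissibility.
\end{proof}

\begin{remark}
The points $w_0$ and $w_1$ lie on the subvariety $q=0$ of $W$. This
subvariety is a torus split by the biquadratic field $k(\sqrt a,\sqrt s)$.
Such tori are the classical source of nonrational tori \cite{Vo} and of
nontrivial $R$-equivalence \cite{CTS77}. Step 1 is what allows us to pass from
the torus to the whole torsor. Two points in one fibre of a universal torsor
are also compared in \cite[Theorem 1.4]{STZ}, for a del Pezzo surface of
degree $2$.
\end{remark}

\section{Rationally equivalent points that are not $R$-equivalent}
\label{sec:3}

The points $w_0$ and $w_1$ of Section \ref{sec:2} lie over the same point of
$\PP^1$, so they say nothing about $R$-equivalence on the surface itself. For
that we use a different polynomial.

\begin{subsec}\label{subsec:16}
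Let $(a,s)$ be an admissible pair for a valuation $v$ of $k$. Set
$P=P_1P_2$, where
\[
P_1=\prod_{c=1}^2\ \prod_{\alpha^4=s}\bigl(x+\alpha^2(c+\alpha)^2\bigr),
\qquad
P_2=\prod_{c=1}^2\ \prod_{\beta^4=a^2s}
\bigl(x-a^{-1}\beta^2(c+\beta)^2\bigr).
\]
These are monic polynomials of degree $8$ in $k[x]$.

Each root of $P$ has the form $\pm\sqrt s\,(c+\omega)^2$, where $\omega$ is
one of the $\alpha$ or one of the $\beta$. For a given sign and a given $c$
there are four such $\omega$; they are distinct and have positive values. It
follows that $P$ is separable and $P(0)\ne0$. It also follows that each of
$P_1,P_2$ has four roots $\eta_1,\dots,\eta_4$ for which the $\eta_i/\sqrt s$
have residues $1,-1,4,-4$.

Let $\sigma$ and $e$ denote the classes of $\frac14v(s)$ and $\half v(a)$ in
$\Gamma_\Q/\Gamma$. They have orders $4$ and $2$, and $e\ne2\sigma$. The
classes of $v(\alpha)$ and $v(\beta)$ are $\sigma$ and $\sigma+e$. Hence
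$k(\alpha)$ and $k(\beta)$ have degree $4$, and
\begin{equation}\label{eq:quartic}
\Gamma_{k(\alpha)}/\Gamma=\langle\sigma\rangle,\qquad
\Gamma_{k(\beta)}/\Gamma=\langle\sigma+e\rangle.
\end{equation}
In particular, $a$ is a square neither in $k(\alpha)$ nor in $k(\beta)$.

Write $P_1=\prod(\rho^2+x)$ and $P_2=a^{-8}\prod(\rho'^2-ax)$, where
$\rho=\alpha(c+\alpha)$ and $\rho'=\beta(c+\beta)$. Define
$A,B,C,D\in k[x]$ by
\[
\prod\bigl(\rho+\sqrt{-x}\,\bigr)=A+B\sqrt{-x},\qquad
a^{-4}\prod\bigl(\rho'+\sqrt{ax}\,\bigr)=C+D\sqrt{ax}.
\]
Then
\begin{equation}\label{eq:ABCD}
P_1=A^2+xB^2,\qquad P_2=C^2-axD^2.
\end{equation}
Thus $X=X(a,P)$ has the $k$-point $O'=(A(0)C(0):0:1)$ over $x=0$.
\end{subsec}

\begin{proposition}\label{prop:R}
The points $O$ and $O'$ of $X$ are rationally equivalent but not
$R$-equivalent.
\end{proposition}

The two assertions are Lemmas \ref{lem:rational} and \ref{lem:notR}. The proof
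of the first one is the usual argument with reduced norms on a conic bundle;
compare \cite{Bl} and \cite{CTS81}.

\begin{lemma}\label{lem:rational}
We have $[O']=[O]$ in $\CH_0(X)$.
\end{lemma}

\begin{proof}
The generic fibre of $\pi$ is the conic of the quaternion algebra
$\mathcal Q=(a,P)$ over $k(x)$. This is a division algebra, because $P$ is
separable and $a$ is not a square modulo its irreducible factors. Let $N$
denote the norm from $k(x)(\sqrt a)$ to $k(x)$. By \eqref{eq:ABCD},
\[
P=N(\xi)+xN(\zeta),\qquad\text{where}\quad
\xi=AC+xBD\sqrt a,\quad\zeta=BC+AD\sqrt a.
\]
Since $\mathcal Q$ is not split, $\zeta\ne0$. Therefore
$-x=N(\xi/\zeta)-P\,N(1/\zeta)$ is the reduced norm of an element
$f\in\mathcal Q$. As $-x$ is not a square, $L=k(x)(f)$ is a quadratic subfield
of $\mathcal Q$. It splits $\mathcal Q$, and $N_{L/k(x)}(f)=-x$.

Let $\Delta$ be the normal projective curve with function field $L$. An
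$L$-point of the generic fibre defines a morphism $g\colon\Delta\to X$ over
$\PP^1_k$. The zero-cycle $z=g_*\divi(f)$ is rationally trivial, and
$\pi_*z=\divi(-x)=[0]-[\infty]$. Hence $z-[O']+[O]$ is a sum of zero-cycles of
degree $0$, each supported on one closed fibre of $\pi$. Such a fibre is
either a smooth conic or a pair of conjugate lines meeting at a rational
point. In both cases every zero-cycle of degree $0$ on it is rationally
trivial.
\end{proof}

\begin{lemma}\label{lem:notR}
The points $O$ and $O'$ are not $R$-equivalent.
\end{lemma}

\begin{proof}
Adjoining $\sqrt{-1}$ does not change $\Gamma$, because the residue
characteristic is not $2$. So we may assume that $\sqrt{-1}\in k$. Then
$K_1=k(\alpha)$ contains all the roots of $P_1$, and $K_2=k(\beta)$ contains
all the roots of $P_2$.

To a point of $X(k)$ lying over $x=p/q$ we attach the reduction of
$(p:\sqrt s\,q)$. This gives $(1:0)$ for $O$ and $(0:1)$ for $O'$. We show
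that the reduction is constant on $R$-equivalence classes.

Let $f\colon\PP^1_k\to X$ be a morphism. We may assume that $\pi\circ f$ is
not constant. Write it as $x=p/q$ with coprime $p,q\in k[T]$, and set
$\phi=(p:\sqrt s\,q)$. By Lemma \ref{lem:constant} it suffices to prove that
every $\phi_\gamma$ is constant.

\medskip\noindent
\emph{Step 1.} We show that $p-\eta q\in K_i^\times N_{K_i}$ for every root
$\eta$ of $P_i$. The morphism $f$ gives a $k(T)$-point of the conic
$y^2-az^2=P(p/q)w^2$. Hence
\[
q^{16}P(p/q)=\prod_{P(\theta)=0}(p-\theta q)
\]
lies in $N_k$. The factors on the right are pairwise coprime. Let
$h\in K_i[T]$ be a monic irreducible polynomial occurring in $p-\eta q$ with
odd multiplicity. Then it occurs with odd multiplicity in an element of
$N_{K_i}$, so $a$ is a square modulo $h$. Thus $h$ is a product of two
conjugate polynomials over $K_i(\sqrt a)$, that is, $h\in N_{K_i}$. The claim
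follows.

\medskip\noindent
\emph{Step 2.} Suppose that $\phi_\gamma$ is not constant, and set
$G=\Gamma_\gamma/\Gamma$. We apply Lemma \ref{lem:four} to $K_1$ and to
$K_2$. In view of \eqref{eq:quartic}, we obtain
\[
2\sigma\in G,\qquad e\in G+\langle\sigma\rangle,\qquad
e\in G+\langle\sigma+e\rangle.
\]
The group $G$ is cyclic and contains $2\sigma$, so $e\notin G$. The second
relation therefore gives $e-\sigma\in G$, and the third one gives
$\sigma\in G$. Hence $e\in G$, a contradiction. This proves Lemma
\ref{lem:notR}, and with it Proposition \ref{prop:R}.
\end{proof}

\section{Threefolds with infinitely many $R$-equivalence classes}
\label{sec:4}

As in \cite[\S\,5]{Ko}, we use an anisotropic quadratic form to force the
reductions of all rational points onto an elliptic curve.

\begin{subsec}\label{subsec:threefold}
Let $v$ be a valuation of $k$ that is trivial on $\Q$, and let
$t\in k^\times$ satisfy $v(t)>0$. Let $a,b\in\Q^\times$ be such that the form
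$\langle1,-a,-b\rangle$ is anisotropic over $\kappa$. Set
$g=x_2^2-x_1^3+2$, and let $\mathcal E\subset\PP^2_\Q$ be the elliptic curve
with affine equation $g=0$. It is classical that its point $(3,5)$ has
infinite order.

Let $Y^\circ$ be the smooth locus of the affine hypersurface
\begin{equation}\label{eq:Y}
y^2-az^2=t^2+b\,g(x_1,x_2)^2 .
\end{equation}
It is geometrically integral, and it is rational over $k(\sqrt a)$. By
resolution of singularities, $Y^\circ$ has a smooth projective
compactification $Y$ on which $(x_1,x_2)$ extends to a morphism
$\pi\colon Y\to\PP^2_k$.
\end{subsec}

\begin{proposition}\label{prop:threefold}
The map $Y(k)/R\to\CH_0(Y)$ has an infinite fibre.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $F$ be a valued field extending $(k,v)$, and assume that
$\langle1,-a,-b\rangle$ is anisotropic over its residue field. We show that for
every $u\in Y(F)$ the reduction of $\pi(u)$ lies on $\mathcal E$.

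By Subsection \ref{subsec:arcs}, after replacing $F$ by $F((\ve))$ we may
assume that $u=(x_1,x_2,y,z)\in Y^\circ(F)$. By anisotropy,
\[
2v(t)=v(y^2-az^2-bg^2)=2\min\bigl(v(y),v(z),v(g)\bigr),
\]
so $v(g(x_1,x_2))>0$. Choose $\lambda\in F^\times$ such that the least value of
$\lambda,\lambda x_1,\lambda x_2$ is $0$. The cubic form defining $\mathcal E$
takes the value $\lambda^3g(x_1,x_2)$ at this vector, and this element has
residue $0$. The claim follows.

\medskip\noindent
\emph{Step 2.} We show that the reduction of $\pi(u)$ depends only on the
$R$-equivalence class of $u\in Y(k)$. Let $f\colon\PP^1_k\to Y$ be a morphism,
and let $\gamma\in\Gamma_\Q$. Let $d$ be the order of $\gamma$ modulo
$\Gamma$, and choose $c\in k$ with $v(c)=d\gamma$. A Laurent monomial in $T$
over $k$ of value $0$ is a unit of $k$ times a power of $T^d/c$. Hence the
residue field of $(k(T),v_\gamma)$ is generated over $\kappa$ by the residue of
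$T^d/c$, which is transcendental. The form $\langle1,-a,-b\rangle$ remains
anisotropic over this field.

By Step 1, the point $(\pi\circ f)_\gamma$ lies in
$\mathcal E(\kapbar(\tau))$. It is constant, because $\mathcal E$ has genus
$1$. By Lemma \ref{lem:constant}, the points $\pi(f(0))$ and $\pi(f(\infty))$
have the same reduction.

\medskip\noindent
\emph{Step 3.} The map $(x_1,x_2)\mapsto(x_1,x_2,t,0)$ sends the affine part of
$\mathcal E_k$ into $Y^\circ$. It extends to a morphism
$j\colon\mathcal E_k\to Y$. For $m\in\mathcal E(\Q)$ the reduction of
$\pi(j(m))$ is $m$ itself. By Step 2, the points $j(m)$ are pairwise
$R$-inequivalent.

Since $Y$ becomes rational over a quadratic extension, the group $A_0(Y)$ of
classes of zero-cycles of degree $0$ is killed by $2$. The map
$m\mapsto[j(m)]-[j(0)]$ is a homomorphism $\mathcal E(\Q)\to A_0(Y)$. Hence the
infinitely many points $j(m)$ with $m\in2\mathcal E(\Q)$ are rationally
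equivalent to one another.
\end{proof}

\section{Proof of Theorems \ref{thm:torsor}, \ref{thm:R} and
\ref{thm:threefold}}
\label{sec:5}

Let $k$ be a finitely generated field of characteristic $0$ that is not a
number field. It is a finite extension of a rational function field
$k_0=\Q(t_1,\dots,t_d)$ with $d\ge1$.

\begin{proof}[Proof of Theorems \ref{thm:torsor} and \ref{thm:R}]
Compose the $t_1$-adic valuation of $k_0$ with the $7$-adic Gauss valuation of
its residue field $\Q(t_2,\dots,t_d)$. We get a valuation with value group
$\Z^2$ and residue characteristic $7$. Let $v$ be an extension of it to $k$.
Its value group $\Gamma$ is torsion-free and contains $\Z^2$ with finite index,
so it is free of rank $2$. Choose $a,s\in k^\times$ whose values are positive
and form a basis of $\Gamma$. The pair $(a,s)$ is admissible, and the theorems
follow from Propositions \ref{prop:torsor} and \ref{prop:R}. For $k=\Q(t)$ we
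can take $a=7$ and $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Let $v$ be an extension to $k$ of the lexicographic monomial valuation of $k_0$
that is trivial on $\Q$ and has value group $\Z^d$. Its residue field $\kappa$
is a number field. Choose an odd prime $b$ that splits completely in $\kappa$,
and an integer $a$ that is a quadratic nonresidue modulo $b$. The form
$\langle1,-a,-b\rangle$ is anisotropic over $\Q_b$, and hence over $\kappa$.
Now we apply Proposition \ref{prop:threefold} with $t=t_1$. For $k=\Q(t)$ we
have $\kappa=\Q$, and we can take $a=b=-1$ instead; then \eqref{eq:Y} is the
equation in the theorem.
\end{proof}

\end{document}
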